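# Self-interpretations of Presburger arithmetic: a short proof from quantifier elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every model of Presburger arithmetic interpreted in $(\mathbb N,+)$ is definably isomorphic to $(\mathbb N,+)$. Zapryagaev and Pakhomov proved this first for one-dimensional interpretations and later in all dimensions. We give a short proof, in all dimensions at once, that uses only Presburger's quantifier elimination. A counting argument shows that no definable map from a nonempty set to itself has all its fibres infinite. The theorem follows by applying this fact to two explicit maps.

## 1. Introduction

Presburger arithmetic is $\mathbf{PrA}=\operatorname{Th}(\mathbb N,+)$. Throughout, *definable* means first-order definable in $(\mathbb N,+)$. Parameters make no difference, since every natural number is definable. An $m$-dimensional interpretation may have any nonempty definable domain in $\mathbb N^m$, and may interpret equality by a definable equivalence relation.

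**Theorem 1.** *Let $m\ge1$, and let $\mathfrak A$ be a model of $\mathbf{PrA}$ that is $m$-dimensionally interpreted in $(\mathbb N,+)$. Then*

*(a) $\mathfrak A$ is isomorphic to $(\mathbb N,+)$;*

*(b) the isomorphism is definable.*

The theorem was motivated by Visser's conjecture that $\mathbf{PrA}$ is not interpretable in any of its finitely axiomatized subtheories, which it implies [13, 12, 8].

### Previous proofs

Zoethout [13] proved (a) for $m=1$. The main theorem of Zapryagaev and Pakhomov [12] is Theorem 1 for $m=1$. They also proved (a) for all $m$ and conjectured (b) for all $m$, which they later proved in [8]. Their proofs use the following ingredients.

- For (a), they decompose definable sets into disjoint linear sets with independent generators (Ginsburg–Spanier [6], Ito [7]). They develop a notion of dimension, prove a lemma on disjoint families of full-dimensional sets, and bound the Hausdorff rank of interpretable linear orders by induction.
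- For (b) with $m=1$, they use the elimination of counting quantifiers (Apelt [2], Schweikardt [11]).
- For (b) in general, they use Blakley's theorem on vector partition functions [3] to show that cardinalities in definable families of finite sets are piecewise polynomial. They then analyse the degree of such a function.

This is the proof described in the recent paper of Engler and Zayton [5], and I know of no simpler one in the literature. Theorem 1 can also be deduced from Acosta López's structure theorem for definable abelian groups [1], whose proof uses cell decomposition and idempotents in spaces of types.

### What is new

The contribution is the proof. It needs no decomposition into linear sets or cells, no dimension or rank, no counting quantifiers, and no partition functions. Both (a) and (b) are reduced to one elementary statement, Lemma 3(ii), by means of the maps (1) and (2) below. The complete argument is in Sections 2 and 3. Section 4, which is not needed for Theorem 1, shows that the same count also gives the rank bound of [12].

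Several ideas are borrowed.

- Choosing least representatives is standard [13, 12], and the definability of the finite-distance relation is noted in [9]. The density of the order of blocks in a nonstandard model is classical.
- Lemma 3 is a form of the familiar principle that infinite fibres raise dimension; see [4, 1] for dimension in this setting. We prove it directly by counting points in boxes, a device used in [12] to show that dimension is well defined.
- The proof in [8] also compares the order of $\mathfrak A$ with growing boxes and obtains definability from bounded increments. There the bound on the increments comes from the theory of cardinality functions. Here it is immediate from Lemma 3.

## 2. A counting lemma

The one external result we use is the following.

**Quantifier elimination** (Presburger [10]). *Every definable subset of $\mathbb N^k$ is a finite Boolean combination of inequalities $\ell\ge0$ and congruences $\ell\equiv0\pmod s$, where each $\ell$ is an affine function with integer coefficients and each $s$ is a positive integer.*

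The *norm* $|x|$ of $x\in\mathbb N^m$ is its largest coordinate. For $X\subseteq\mathbb N^m$ put
$$b_X(n)=\#\{x\in X:|x|<n\},\qquad\text{so that}\qquad b_X(n)\le n^m .$$

**Lemma 2.** *For every definable $R\subseteq\mathbb N^m\times\mathbb N$ there is an integer $q\ge1$ such that*
$$R(x,r)\iff R(x,r+q)\qquad\text{whenever } r\ge q(|x|+1).$$
*In particular, every definable subset of $\mathbb N$ is eventually periodic.*

*Proof.* Write $R$ as a Boolean combination of inequalities and congruences. Let $q$ be a common multiple of the moduli that exceeds, for each inequality, the sum of the absolute values of its coefficients and constant term.

Replacing $r$ by $r+q$ does not affect the congruences or the inequalities not involving $r$. Every other inequality has the form $ar+\ell(x)\ge0$ with $a$ a nonzero integer. For $r\ge q(|x|+1)$ we have $|\ell(x)|<r$, so its truth value depends only on the sign of $a$. ∎

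**Lemma 3.** *Let $X,Y\subseteq\mathbb N^m$ be definable, and let $f$ be a definable partial map from $X$ to $Y$.*

*(i) If every point of $Y$ has infinitely many preimages, there is an integer $c\ge1$ with $b_X(cn)\ge n\,b_Y(n)$ for all $n\ge 1$.*

*(ii) If $X=Y\ne\varnothing$, some point of $X$ has only finitely many preimages (possibly none).*

*Proof.* (i) Let $R(y,r)$ say that $y$ has a preimage of norm $r$, and take $q$ from Lemma 2. Let $y\in Y$ with $|y|<n$. The set $\{r:R(y,r)\}$ is infinite and is $q$-periodic from $qn$ on, so it has at least $n$ members in $[qn,2qn)$. Thus $y$ has at least $n$ preimages of norm less than $2qn$. Distinct points have disjoint sets of preimages, so $c=2q$ works.

(ii) Otherwise, applying the inequality in (i) $m+1$ times gives
$$n^{m+1}\,b_X(n)\ \le\ b_X(c^{m+1}n)\ \le\ c^{m(m+1)}\,n^m .$$
This is false for large $n$, because then $b_X(n)\ge1$. ∎

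## 3. Proof of Theorem 1

We identify any quotient of a definable subset of $\mathbb N^m$ by a definable equivalence relation with the set of lexicographically least members of the classes. This set and the quotient map are definable. So we may assume that $\mathfrak A=(A,\oplus)$, where $A\subseteq\mathbb N^m$ and $\oplus$ are definable and equality is true equality.

The order $\prec$ of $\mathfrak A$ and its subtraction $y\ominus x$ (for $x\preceq y$) are then definable too. Let $e(n)\in A$ be the value of the numeral $n$ in $\mathfrak A$. The map $e$ is an isomorphism of $(\mathbb N,+)$ onto an initial segment of $\mathfrak A$, whose elements are called *standard*. We must show that $e$ is surjective and definable.

### (a) The map $e$ is surjective

Say that two points of a linear order lie in the same *block* if only finitely many points lie between them. Blocks are convex, so they are themselves linearly ordered. If the order is definable, then so is its order of blocks, because a subset of $\mathbb N^m$ is finite exactly when the norm is bounded on it.

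Let $(Q,\prec)$ be the order of blocks of $(A,\prec)$, represented as above by a definable subset of $\mathbb N^m$. Elements $x\preceq y$ of $A$ lie in the same block exactly when $y\ominus x$ is standard.

Suppose that $\mathfrak A$ has a nonstandard element $u$. Then $Q$ has no last element, since $x\oplus u$ lies in a later block than $x$. Also $Q$ is dense: if $x\prec y$ lie in different blocks, then $x\oplus\lfloor(y\ominus x)/2\rfloor$, computed in $\mathfrak A$, lies in a block strictly between them.

Consider the definable partial map on $Q$ that sends a point to the nearest point on its left of smaller norm:
$$\lambda(y)=\max\nolimits_{\prec}\{z: z\prec y,\ |z|<|y|\}. \tag{1}$$
The set on the right is finite, so $\lambda(y)$ is defined whenever that set is nonempty.

Fix $x\in Q$ and $n\ge|x|$. Since $x$ is not last and only finitely many points have norm at most $n$, there is $v\succ x$ such that the open interval $(x,v)$ contains no such point. By density this interval is nonempty. Let $y$ be a point of least norm in it. Then $|y|>n\ge|x|$, and no point between $x$ and $y$ has norm less than $|y|$. Hence $\lambda(y)=x$.

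As $n$ was arbitrarily large, every $x\in Q$ has infinitely many preimages. This contradicts Lemma 3(ii), so $e$ is surjective.

### (b) The map $e$ is definable

Define $p,g\colon\mathbb N\to A$ by
$$p(n)=\max\nolimits_\prec\bigl(\{e(0)\}\cup\{x\in A:|x|\le n\}\bigr),\qquad g(n)=p(n+1)\ominus p(n).$$
Both maps are definable. The sequence $p$ is nondecreasing, and it is unbounded in $\mathfrak A$ because $p(|x|)\succeq x$. The intervals $[p(n),p(n+1))$ of $\mathfrak A$ are pairwise disjoint, so
$$\rho(y)=y\ominus p(n)\qquad\text{for } p(n)\preceq y\prec p(n+1) \tag{2}$$
is a definable partial map from $A$ to $A$.

By Lemma 3(ii), some $x\in A$ has only finitely many preimages under $\rho$. Each $n$ with $g(n)\succ x$ supplies a different preimage, namely $p(n)\oplus x$. Hence $g(n)\preceq x$ for all but finitely many $n$. By (a), $x$ is standard, so **$g$ takes only finitely many values**.

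Each value is taken on a definable subset of $\mathbb N$, which is eventually periodic by Lemma 2. So there are $t\ge0$ and $q\ge1$ with $g(n+q)=g(n)$ for all $n\ge t$. From $t$ on, the $\oplus$-sum of $q$ consecutive values of $g$ is therefore a constant, say $e(d)$. Telescoping gives
$$p(t+qk)=p(t)\oplus e(dk)\qquad\text{for all } k\in\mathbb N,$$
and $d\ge1$ because $p$ is unbounded. Consequently, for $n\in\mathbb N$ and $y\in A$,
$$e(n)=y\iff\bigvee_{r=0}^{d-1}\exists k\,\bigl(n=dk+r\ \wedge\ p(t)\oplus y=p(t+qk)\oplus e(r)\bigr).$$
Here $t,q,d$ are fixed numbers and $e(0),\dots,e(d-1)$ are fixed tuples. The right-hand side is thus a first-order definition of $e$ in $(\mathbb N,+)$. This proves Theorem 1. ∎

## 4. The rank bound

The auxiliary theorem of [12] on linear orders also follows from Lemma 3 and the map (1).

For a linear order $L$, let $L_0=L$ and let $L_{k+1}$ be the order of blocks of $L_k$. By definition, $L$ has $VD_*$-rank at most $m$ if $L_m$ is finite. Such an order is scattered, since an infinite dense suborder of $L$ would embed in every $L_k$.

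**Theorem 4** ([12]). *Every linear order $L$ that is $m$-dimensionally interpreted in $(\mathbb N,+)$ has $VD_*$-rank at most $m$.*

*Proof.* As in Section 3, each $L_k$ is a definable order on a subset of $\mathbb N^m$. Define $\lambda$ on $L_k$ by (1). We claim that $\lambda^{-1}(B)$ is infinite for every block $B$ of $L_k$ that is not last.

Fix $x\in B$. Take any $n\ge|x|$ so large that some point in a later block has norm at most $n$, and let $v$ be the $\prec$-least such point. The interval $(x,v)$ is infinite, so it contains points of norm greater than $n$. Among these choose $y$ of least norm. Then $x\preceq\lambda(y)\prec y\prec v$, and $|\lambda(y)|\le n$ by the choice of $y$. By the choice of $v$, it follows that $\lambda(y)\in B$. Since $|y|>n$ and $n$ was arbitrarily large, the claim holds.

Apply Lemma 3(i) to the partial map sending $y$ to the block of $\lambda(y)$, omitting the last block from the target if there is one. This gives an integer $c_k\ge1$ with
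$$b_{L_k}(c_kn)\ \ge\ n\,\bigl(b_{L_{k+1}}(n)-1\bigr)\qquad(n\ge1).$$
So for each $j\ge0$, if $b_{L_{k+1}}(n)/n^j$ is unbounded, then $b_{L_k}(n)/n^{j+1}$ is unbounded. If $L_m$ were infinite, $b_{L_m}(n)$ would be unbounded, and after $m$ steps so would $b_{L_0}(n)/n^m$. But $b_{L_0}(n)\le n^m$. ∎
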